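\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,cite}

\spnewtheorem{thm}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{lem}[thm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{cor}[thm]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{dfn}[thm]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{exa}[thm]{Example}{\bfseries}{\rmfamily}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rel}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\none}{\mathsf{none}}
\newcommand{\some}{\mathsf{some}}
\newcommand{\side}{\mathrm{side}}
\newcommand{\ans}{\mathrm{ans}}
\newcommand{\race}{\mathrm{race}}

\title{The PER Model of Polymorphism Is Not Parametric, Even at Closed Types}
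\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The PER model interprets the types of System~F as partial equivalence relations on the natural numbers, and type quantification as intersection.
We show that its elements need not be relationally parametric, even at closed types.
We lift the model along the posetal fibration of relations and give a closed type that is inhabited in the model although its lifting is empty.
It follows that the model has a Boolean-valued function separating two observationally equivalent closed terms, and that it does not inhabit the same closed types as the parametric PER model of Bainbridge, Freyd, Scedrov and Scott.
The counterexample also works over Scott's graph model.
\end{abstract}

\section{Introduction}

The PER model~\cite{girard,troelstra} interprets a type of System~F as a partial equivalence relation (PER) on the natural numbers, and a polymorphic type as the intersection of its instances.
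It is the basic realizability model of impredicative type theories~\cite{hyland,longo}.
An element of a polymorphic type is a single program that works at every instance.
Relational parametricity~\cite{reynolds} asks that the program also preserve all relations between instances.
This is the property behind representation independence and free theorems~\cite{wadler}.

We study the following question: ``Is every element of a closed type in the PER model relationally parametric?''
Bainbridge, Freyd, Scedrov and Scott~\cite{bfss} obtained a parametric model in 1990 by discarding the elements that fail to preserve relations.
For the natural numbers and other algebraic data types, there is nothing to discard~\cite{freyd,hrr}.
Rummelhoff~\cite{rummelhoff} constructed a different combinatory algebra over which the polymorphic natural numbers have nonstandard elements.
For the original model and general closed types, the question has, to our knowledge, remained open.
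(If arbitrary PERs are admitted as type constants, there is an easy counterexample, which we give in Example~\ref{ex:cheap}.)

The answer is no, and the failure is already visible in which types are inhabited.
We define a type $B(X)$ such that the closed type
\[ \Theta \;=\; \forall X.\ B(X) \to B(\neg X) \to \neg X + \neg\neg X \]
has an element in the PER model but has no parametric element.

Our setting resembles Kura's account of refinement~\cite{kura}, in which a model is lifted along a posetal fibration of predicates and an element meets a specification when it has a lifting.
For the fibration of relations, this gives the familiar logical relations, and parametricity becomes a lifting problem.
In the lifted function space, an unsatisfiable precondition imposes no constraint at all.
We use this to relate two elements of $B$ whose programs behave very differently.
We then refine types by predicates on programs to verify an algorithm that tells the two apart.

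To see how such an algorithm can work, consider a program of type
\begin{equation}\label{eq:kp}
\forall R_0.\,\forall R_1.\ (X \to R_0 + R_1) \to (X \to R_0) + (X \to R_1).
\end{equation}
If $X$ is empty, the program must choose a summand even when its argument never returns.
If $X$ is nonempty, it must choose the summand that its argument returns.
So we pass it an argument that waits for its choice and then returns the other summand.
This call terminates exactly when $X$ is empty.
Running the test for $X$ and for $\neg X$ in parallel decides whether $X$ is empty.

This is not yet a counterexample, because programs of type~\eqref{eq:kp} for empty and nonempty $X$ are not related: they choose different summands.
The main step is to wrap the result in a type of \emph{guarded pairs}.
When $X$ is empty, this type makes the two choices equal, so the lifting cannot distinguish them.
A program of this type must nevertheless commit to a choice, so the test still works.

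The paper makes three contributions.
\begin{itemize}
\item We prove that $\Theta$ is inhabited in the PER model and that its lifting is empty. This remains true if the quantifier is cut down in any way that does not affect subsingletons.
\item We show that the PER model violates representation independence at the type of Booleans, and that it and the model of~\cite{bfss} inhabit incomparable sets of closed types.
\item We extend the counterexample to PERs over Scott's graph model.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We recall System~F and PERs, and set up notation.
Types are given by $A ::= X \mid A \to A \mid \forall X.A$.
We use the encodings
\begin{gather*}
\bot = \forall Z.Z, \qquad \neg A = A \to \bot, \qquad \top = \neg\bot, \qquad \Bool = \forall Z.\,Z \to Z \to Z,\\
A_0 + A_1 = \forall Z.\,(A_0 \to Z) \to (A_1 \to Z) \to Z,
\end{gather*}
where $+$ binds more tightly than $\to$.
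Type abstractions and type applications are left implicit in terms.
We write
\[ \id = \lambda x.x, \qquad \const = \lambda x\,y.x, \qquad \inj_j = \lambda x\,g_0\,g_1.\,g_j\,x \quad (j = 0,1), \]
and $\true$, $\false$ for the two closed normal terms of type $\Bool$.

For $a,b \in \N$, let $a\,b$ be the possibly undefined value of the $a$-th partial computable function at $b$.
The symbol $\simeq$ denotes equality of possibly undefined values.
An assertion $t \in U$ includes that $t$ is defined.
Given an assignment $\gamma$ of numbers to variables, a term $M$ denotes a possibly undefined number $M\gamma$ by erasure of types and bracket abstraction.
The number $(\lambda x.M)\gamma$ is always defined, and
\[ (M\,N)\gamma \simeq (M\gamma)(N\gamma), \qquad ((\lambda x.M)\gamma)\,a \simeq M\gamma[x \mapsto a]. \]
We identify a closed term with the number that it denotes.
We fix a computable pairing $\langle -,- \rangle$ with projections $\mathrm{pr}_0,\mathrm{pr}_1$, and a number $\pi$ with $\pi\,a\,b = \langle a,b \rangle$.

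A \emph{PER} is a symmetric and transitive relation $R$ on $\N$.
Its domain $|R| = \{ a \mid a \mathrel{R} a \}$ is partitioned into \emph{classes}.
We call $R$ a \emph{subsingleton} if it has at most one class.
For $U \subseteq \N$, let $\nabla U$ be the subsingleton $U \times U$, and let $\nabla = \nabla\N$.
The PER $R \to R'$ relates $a$ and $b$ if $x \mathrel{R} y$ implies $(a\,x) \mathrel{R'} (b\,y)$.
The following facts are immediate.
\begin{itemize}
\item $\emptyset \to R = \nabla$, and $R \to \emptyset = \emptyset$ if $R \neq \emptyset$.
\item If $R'$ is a subsingleton, then so is $R \to R'$.
\item $a \in |R \to \nabla U|$ if and only if $a\,x \in U$ for all $x \in |R|$.
\end{itemize}

We need Kleene's recursion theorem with a parameter~\cite{rogers}: for every partial computable function $\psi$ of three arguments, there is a total computable function $b \mapsto f_b$ such that $f_b\,x \simeq \psi(b,f_b,x)$ for all $b$ and $x$.

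\section{Lifting PER Interpretations}\label{sec:lifting}

We want to treat the PER model and its parametric variant together.
We therefore allow the quantifier to discard some classes.

\subsection{Lifting along Relations}

Let $\rho$ range over assignments of PERs to type variables.

\begin{dfn}[PER interpretation]\label{def:interp}
A \emph{PER interpretation} assigns to each type $A$ a PER $\sem{A}\rho$, depending only on the values of $\rho$ at the free variables of $A$, such that the following hold.
\begin{description}
\item[(I1)] $\sem{X}\rho = \rho X$, \ $\sem{A \to C}\rho = \sem{A}\rho \to \sem{C}\rho$, and $\sem{A[C/X]}\rho = \sem{A}\rho[X \mapsto \sem{C}\rho]$.
\item[(I2)] $\sem{\forall X.A}\rho$ consists of some of the classes of $\bigcap_R \sem{A}\rho[X \mapsto R]$, where $R$ ranges over all PERs.
\item[(I3)] If $\Gamma \vdash M : A$ and $\gamma x \in |\sem{C}\rho|$ for each $x : C$ in $\Gamma$, then $M\gamma \in |\sem{A}\rho|$.
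\end{description}
It \emph{keeps subsingletons} if $\sem{\forall X.A}\rho$ is the whole intersection whenever every $\sem{A}\rho[X \mapsto R]$ is a subsingleton.
\end{dfn}

Once an interpretation is fixed, we let PERs stand in place of type variables.
For instance, $R_0 + R_1$ denotes $\sem{X_0 + X_1}\rho$ with $\rho X_j = R_j$.
By (I2), $\sem{\bot} = \emptyset$.
Hence $\neg R$ is $\nabla$ if $R = \emptyset$, and is $\emptyset$ otherwise.

A \emph{relation} $S : R \leftrightarrow R'$ between PERs is a subset of $|R| \times |R'|$ that is \emph{saturated}, meaning that $a_1 \mathrel{R} a \mathrel{S} b \mathrel{R'} b_1$ implies $a_1 \mathrel{S} b_1$.
We write $\sigma : \rho \leftrightarrow \rho'$ if $\sigma X : \rho X \leftrightarrow \rho' X$ for every $X$.

\begin{dfn}[lifting]\label{def:lifting}
Given a PER interpretation and $\sigma : \rho \leftrightarrow \rho'$, we define a subset $\rel{A}\sigma$ of $|\sem{A}\rho| \times |\sem{A}\rho'|$ by induction on $A$.
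We put $\rel{X}\sigma = \sigma X$.
For $a$ and $b$ in the respective domains, we put
\begin{align}
(a,b) \in \rel{A \to C}\sigma &\iff (a\,x, b\,y) \in \rel{C}\sigma \text{ for all } (x,y) \in \rel{A}\sigma, \label{eq:arrow}\\
(a,b) \in \rel{\forall X.A}\sigma &\iff (a,b) \in \rel{A}\sigma[X \mapsto S] \text{ for all } S : R \leftrightarrow R'. \label{eq:forall}
\end{align}
An element $a \in |\sem{A}|$ of a closed type $A$ is \emph{parametric} if $(a,a) \in \rel{A}$.
The interpretation is \emph{parametric} if $\rel{A}\rho = \sem{A}\rho$ for all $A$ and $\rho$, where a PER $R$ is regarded as a relation $R \leftrightarrow R$.
\end{dfn}

Relations form a posetal fibration over pairs of PERs, and~\eqref{eq:arrow} is the non-dependent case of the lifted product of~\cite{kura}.
Note that its right-hand side is vacuous when $\rel{A}\sigma$ is empty.

\begin{lem}\label{lem:basic}
In every PER interpretation, the following hold.
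\begin{enumerate}
\item $\rel{A}\sigma$ is a relation $\sem{A}\rho \leftrightarrow \sem{A}\rho'$.
\item $\rel{A[C/X]}\sigma = \rel{A}\sigma[X \mapsto \rel{C}\sigma]$, and $\rel{A}$ commutes with taking converse relations.
\item Every closed term of a closed type is parametric.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We prove saturation by induction on $A$.
At a function type, equal functions give equal results on an argument in the domain, so saturation is inherited from the codomain.
At a quantified type, equal elements are equal in every instance by (I2), so saturation is inherited from the instances.

(2) Both claims follow by induction on $A$, using (I1) to identify the domains.

(3) By induction on a derivation of $\Gamma \vdash M : A$, we show that $(M\gamma, M\gamma') \in \rel{A}\sigma$ whenever $\gamma$ and $\gamma'$ are pointwise related.
Membership in the domains is (I3).
Abstraction and application are handled by~\eqref{eq:arrow}, type abstraction by~\eqref{eq:forall}, and type application by~\eqref{eq:forall} and~(2).
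\qed
\end{proof}

\begin{exa}
\emph{The PER model} is the interpretation that always takes the whole intersection in (I2)~\cite{girard,troelstra}.
It identifies $\beta$-equal terms and keeps subsingletons.
\end{exa}

\begin{exa}
The \emph{parametric PER model} is defined simultaneously with its lifting.
In (I2), it retains the class of $a$ if $(a,a) \in \rel{A}\rho[X \mapsto S]$ for all relations $S$.
It is a parametric PER interpretation~\cite{bfss}.
\end{exa}

\begin{exa}\label{ex:cheap}
This example, for which we claim no novelty, explains why we ask about closed types.
Let $\Delta$ be equality on $\N$.
Let $U$ be the set of pairs $\langle a,b \rangle$ in which both $a$ and $b$ compute the identity function, and let $T$ be the PER with classes $U$ and $\N \setminus U$.
In the PER model, $\pi$ belongs to
\[ \forall X.\ (\Delta \to X) \to (X \to \Delta) \to T. \]
Indeed, for $X = \Delta$, membership in $U$ depends only on the classes of the two arguments, and for $X \neq \Delta$, no pair of admissible arguments is in $U$.
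Now let $w$ compute the transposition of $0$ and $1$.
Under the graph of this transposition, $\id$ is related to $w$ at both argument types, but $\langle \id,\id \rangle \in U$ and $\langle w,w \rangle \notin U$.
This failure relies on the constant $T$, whose two classes no program can separate.
\end{exa}

\subsection{Refining Sums by Predicates}

By (I2), a polymorphic element can be instantiated at $\nabla U$ for any set $U \subseteq \N$.
This lets us prove that a result satisfies a predicate $U$, even if $U$ distinguishes equal programs.

\begin{lem}\label{lem:sum}
Let $\side(s) \simeq s\,(\const\,0)\,(\const\,1)$.
In every PER interpretation, the following hold.
\begin{enumerate}
\item Let $s \in |R_0 + R_1|$. If $g_j\,x \in U$ for $j = 0,1$ and all $x \in |R_j|$, then $s\,g_0\,g_1 \in U$.
\item If $s \in |R_0 + R_1|$, then $\side(s) \in \{ j \in \{0,1\} \mid R_j \neq \emptyset \}$.
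\item $\neg X + \neg\neg X$ is a subsingleton for every PER $X$.
\item If $\rel{A_0}\sigma$ and $\rel{A_1}\sigma$ are empty, then so is $\rel{A_0 + A_1}\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), instantiate $s$ at $Z = \nabla U$.
Claim (2) is a special case of (1).

(3) The PER is $\nabla + \emptyset$ or $\emptyset + \nabla$, and the two cases are symmetric.
Let $s \in |\nabla + \emptyset|$.
Take a PER $Z$, numbers $g,g'$ equal in $\nabla \to Z$, and arbitrary $h,h'$.
All values of $g$ lie in the $Z$-class of $g'\,0 = \inj_0\,0\,g'\,h'$.
By (1), so does $s\,g\,h$.
Hence $s$ equals $\inj_0\,0$ in every instance, and therefore in $\nabla + \emptyset$.

(4) Suppose that $(s,s') \in \rel{A_0 + A_1}\sigma$.
Instantiate $Z$ by the empty relation $\nabla \leftrightarrow \nabla$.
The pair $(\id,\id)$ is vacuously related at both types $A_j \to Z$.
So $(s\,\id\,\id,\ s'\,\id\,\id)$ belongs to the empty relation, which is absurd.
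\qed
\end{proof}

\section{Guarded Pairs}\label{sec:pairs}

A guarded pair has two components of type $P$, each of which has to be valid only if its guard is inhabited.
The guards depend on a type $X$ and on a hidden type $Y$.

\begin{dfn}[guarded pairs]
Let $G_0 = \neg X \to \neg Y$ and $G_1 = \neg X \to \neg\neg Y$.
We define
\[ Q(X,P) \;=\; \forall Z.\ \bigl(\forall Y.\ (G_0 \to P) \to (G_1 \to P) \to Z\bigr) \to Z \]
and the term
\[ \eta \;=\; \lambda p\,k.\ k\,(\const\,p)\,(\const\,p) \;:\; \forall X.\,\forall P.\ P \to Q(X,P), \]
in which $k$ is instantiated at $Y = \bot$.
\end{dfn}

For PERs $X$ and $Y$, the guards have the following values.
\begin{equation}\label{eq:guards}
\begin{array}{l@{\qquad}c@{\qquad}c}
 & G_0 & G_1 \\ \hline
X \neq \emptyset & \nabla & \nabla \\
X = \emptyset,\ Y = \emptyset & \nabla \to \nabla & \emptyset \\
X = \emptyset,\ Y \neq \emptyset & \emptyset & \nabla \to \nabla
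\end{array}
\end{equation}
When $X$ is empty, a suitable choice of $Y$ makes either component irrelevant, so the components can be changed one after the other.

\begin{lem}\label{lem:collapse}
In every PER interpretation, $\eta\,p$ and $\eta\,p'$ are equal in $Q(\emptyset,P)$ for all $p,p' \in |P|$.
\end{lem}
\begin{proof}
Both belong to $|Q(\emptyset,P)|$ by (I3), so by (I2) it suffices to compare them in each instance.
Let $Z$ be a PER, and let $k,k'$ be equal in $\forall Y.\,(G_0 \to P) \to (G_1 \to P) \to Z$.
Put $u = \const\,p$ and $u' = \const\,p'$.
These belong to $|G \to P|$ for every PER $G$.
At $Y = \emptyset$ we have $G_1 \to P = \nabla$, so $(k\,u\,u) \mathrel{Z} (k\,u\,u')$.
At $Y = \nabla$ we have $G_0 \to P = \nabla$, so $(k\,u\,u') \mathrel{Z} (k'\,u'\,u')$.
By transitivity, $(\eta\,p\,k) \mathrel{Z} (\eta\,p'\,k')$.
\qed
\end{proof}

On the other hand, no choice of $Y$ makes both components irrelevant at once.
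To exploit this, we define the two \emph{answers} of a number $q$ by
\[ \ans_i(q) \;\simeq\; \side\bigl(\mathrm{pr}_i(q\,\pi)\ \id\bigr) \qquad (i = 0,1). \]
They are partial computable functions of $q$, and they need not respect equality in $Q(X,P)$.

\begin{lem}\label{lem:answers}
Suppose that the interpretation keeps subsingletons.
Let $q \in |Q(X, P_0 + P_1)|$ and $V = \{ j \in \{0,1\} \mid P_j \neq \emptyset \}$.
Then $\ans_i(q) \in V$ for at least one $i$.
If $X \neq \emptyset$, this holds for both $i$.
\end{lem}
\begin{proof}
Write $P = P_0 + P_1$, and call a number $u$ \emph{good} if $\side(u\,\id) \in V$.
If $X = \emptyset$, let $U$ be the set of pairs $\langle u_0,u_1 \rangle$ with at least one good component.
If $X \neq \emptyset$, let $U$ be the set of pairs with two good components.

Fix a PER $Y$.
By~\eqref{eq:guards}, $\id \in |G_i|$ whenever $G_i \neq \emptyset$.
In that case every $u \in |G_i \to P|$ is good, by Lemma~\ref{lem:sum}(2).
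At least one guard is nonempty, and both are if $X \neq \emptyset$.
Hence
\[ \pi \in |(G_0 \to P) \to (G_1 \to P) \to \nabla U|. \]
This PER is a subsingleton for each $Y$, so $\pi$ belongs to the interpretation of its quantification over $Y$.
Instantiating $q$ at $Z = \nabla U$ gives $q\,\pi \in U$, which is the claim.
\qed
\end{proof}

\section{Failure of Parametricity}\label{sec:main}

We now wrap the result type of~\eqref{eq:kp} in guarded pairs.

\begin{dfn}
We define the types
\begin{align*}
B(X) &= \forall R_0.\,\forall R_1.\ (X \to R_0 + R_1) \to Q\bigl(X,\ (X \to R_0) + (X \to R_1)\bigr),\\
\Theta &= \forall X.\ B(X) \to B(\neg X) \to \neg X + \neg\neg X.
\end{align*}
The terms $\none : \forall X.\,\neg X \to B(X)$ and $\some : \forall X.\,X \to B(X)$ are
\begin{align*}
\none &= \lambda z\,f.\ \eta\,\bigl(\inj_0\,(\lambda x.\,z\,x)\bigr),\\
\some &= \lambda x\,f.\ \eta\,\bigl(f\,x\ (\lambda r.\,\inj_0\,(\const\,r))\ (\lambda r.\,\inj_1\,(\const\,r))\bigr).
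\end{align*}
In $\none$, the term $z\,x : \bot$ is instantiated at $R_0$.
\end{dfn}

\subsection{The Lifting Is Empty}

In this subsection, the PER interpretation is arbitrary.

\begin{lem}\label{lem:related}
Let $X'$ be a PER, $x \in |X'|$ and $z \in \N$.
If $\sigma X$ is the empty relation $\emptyset \leftrightarrow X'$, then $(\none\,z,\ \some\,x) \in \rel{B(X)}\sigma$.
\end{lem}
\begin{proof}
By (I3), $\none\,z \in |B(\emptyset)|$ and $\some\,x \in |B(X')|$.
By (I2), they also belong to all instances of these types.
Extend $\sigma$ to $\tau$ by arbitrary relations $S_j : R_j \leftrightarrow R'_j$ for the two bound variables, and let $(f,f')$ be related arguments.
In particular, $f'\,x \in |R'_0 + R'_1|$.
Write $C$ for the type $(X \to R_0) + (X \to R_1)$.
We must show that
\[ (\none\,z\,f,\ \some\,x\,f') \in \rel{Q(X,C)}\tau. \]

Apply Lemma~\ref{lem:sum}(1) to $f'\,x$ and the set of all $\inj_j\,(\const\,r)$ with $j \in \{0,1\}$ and $r \in |R'_j|$.
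It shows that $\some\,x\,f' = \eta\,p$ for some $p = \inj_j\,(\const\,r)$ in this set.
The number $\const\,r$ belongs to both $|\emptyset \to R_j|$ and $|X' \to R'_j|$.
Since $\tau X$ is empty, it is related to itself at the type $X \to R_j$.
The terms $\inj_j$ and $\eta$ are parametric by Lemma~\ref{lem:basic}, so
\[ (p,p) \in \rel{C}\tau \qquad\text{and}\qquad (\eta\,p,\ \eta\,p) \in \rel{Q(X,C)}\tau. \]

On the left, $C$ is interpreted by $\nabla + \nabla$.
Thus $p \in |\nabla + \nabla|$, and $\none\,z\,f = \eta\,p_0$ for some $p_0 \in |\nabla + \nabla|$.
By Lemma~\ref{lem:collapse}, $\eta\,p_0$ and $\eta\,p$ are equal in $Q(\emptyset, \nabla + \nabla)$.
Saturation gives $(\eta\,p_0,\ \eta\,p) \in \rel{Q(X,C)}\tau$, as required.
\qed
\end{proof}

From now on, let $\sigma X$ be the empty relation $\emptyset \leftrightarrow \nabla$, and let $z$ be the term $\lambda n.\,n\,\id : \neg\neg\top$.
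Then $\rel{\neg X}\sigma$ is the empty relation $\nabla \leftrightarrow \emptyset$.
Lemma~\ref{lem:related} and Lemma~\ref{lem:basic}(2) give
\begin{equation}\label{eq:args}
(\none\,\id,\ \some\,\id) \in \rel{B(X)}\sigma, \qquad (\some\,\id,\ \none\,z) \in \rel{B(\neg X)}\sigma.
\end{equation}

\begin{thm}\label{thm:empty}
In every PER interpretation, $\rel{\Theta}$ is empty.
\end{thm}
\begin{proof}
Suppose that $(e,e') \in \rel{\Theta}$.
Instantiating at $\sigma$ and applying to the pairs~\eqref{eq:args} gives an element of $\rel{\neg X + \neg\neg X}\sigma$.
But $\rel{\neg X}\sigma : \nabla \leftrightarrow \emptyset$ and $\rel{\neg\neg X}\sigma : \emptyset \leftrightarrow \nabla$ are both empty.
This contradicts Lemma~\ref{lem:sum}(4).
\qed
\end{proof}

\subsection{The Type Is Inhabited}

Let $\race(q)$ run the computations of $\ans_0(q)$ and $\ans_1(q)$ in parallel and return the first result that belongs to $\{0,1\}$.
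This is a partial computable function.
By the recursion theorem, there is a total computable function $b \mapsto f_b$ such that
\[ f_b\,x \;\simeq\; \inj_{1 - \race(b\,f_b)}\,0 \qquad \text{for all } b,x. \]
We define the partial computable function $H(b) \simeq \race(b\,f_b)$.

\begin{lem}\label{lem:test}
Suppose that the interpretation keeps subsingletons.
For every PER $X$ and every $b \in |B(X)|$, the value $H(b)$ is defined if and only if $X = \emptyset$.
\end{lem}
\begin{proof}
Let $X = \emptyset$, and take any PERs $R_0,R_1$.
Every number belongs to $|X \to R_0 + R_1|$, and in particular $f_b$ does.
Hence $b\,f_b \in |Q(\emptyset, \nabla + \nabla)|$.
By Lemma~\ref{lem:answers}, one of its answers is in $\{0,1\}$, so $H(b)$ is defined.

Let $X \neq \emptyset$, and suppose that $H(b) = j$.
Then $f_b$ computes the constant function with value $\inj_{1-j}\,0$.
Choose $R_j = \emptyset$ and $R_{1-j} = \nabla$.
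Then $f_b \in |X \to R_0 + R_1|$, and so
\[ b\,f_b \in |Q(X,\ (X \to R_0) + (X \to R_1))|. \]
Since $X \to R_j = \emptyset$, Lemma~\ref{lem:answers} shows that both answers of $b\,f_b$ are $1-j$.
Therefore $H(b) = 1-j$, a contradiction.
\qed
\end{proof}

\begin{thm}\label{thm:inhabited}
In every PER interpretation that keeps subsingletons, $\sem{\Theta}$ is nonempty.
\end{thm}
\begin{proof}
By the $s$-$m$-$n$ theorem, there is a number $e$ such that $e\,b$ is always defined and $e\,b\,b'$ is computed as follows.
Run $H(b)$ and $H(b')$ in parallel.
Return $\inj_0\,0$ if the former halts first, and $\inj_1\,0$ if the latter does.

Let $X$ be a PER, $b \in |B(X)|$ and $b' \in |B(\neg X)|$.
Exactly one of $X$ and $\neg X$ is empty.
By Lemma~\ref{lem:test},
\begin{equation}\label{eq:e}
e\,b\,b' = \begin{cases} \inj_0\,0 & \text{if } X = \emptyset,\\ \inj_1\,0 & \text{if } X \neq \emptyset. \end{cases}
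\end{equation}
In either case the result belongs to $|\neg X + \neg\neg X|$ and does not depend on $b$ or $b'$.
Hence $e \in |B(X) \to B(\neg X) \to \neg X + \neg\neg X|$ for every $X$.
These PERs are subsingletons by Lemma~\ref{lem:sum}(3), so $e \in |\sem{\Theta}|$.
\qed
\end{proof}

\subsection{Consequences}

Theorems~\ref{thm:empty} and~\ref{thm:inhabited} together answer the question of the introduction.

\begin{thm}[Failure of parametricity]\label{thm:main}
In the PER model, the closed type $\Theta$ has an element, and none of its elements is parametric.
The same holds in every PER interpretation that keeps subsingletons.
\qed
\end{thm}

In particular, the model cannot be made parametric by discarding only elements that violate an equation within an instance, as a requirement of invariance under isomorphisms would.
Such equations hold automatically in subsingletons.

\begin{cor}
The type $\Theta$ is inhabited in the PER model and empty in the parametric PER model.
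The type $\neg\Theta$ is empty in the PER model and inhabited in the parametric PER model.
\end{cor}
\begin{proof}
In a parametric interpretation, $\sem{\Theta} = \rel{\Theta}$, which is empty by Theorem~\ref{thm:empty}.
The rest follows from Theorem~\ref{thm:inhabited} and the description of $\neg R$.
\qed
\end{proof}

The failure can also be observed at the type of Booleans.
Consider the abstract data type
\[ E \;=\; \forall Z.\ (\forall X.\ B(X) \to B(\neg X) \to Z) \to Z \]
and its two closed implementations
\[ M_0 = \lambda k.\ k\,(\none\,\id)\,(\some\,\id), \qquad M_1 = \lambda k.\ k\,(\some\,\id)\,(\none\,z), \]
whose representation types $X$ are $\bot$ and $\top$, respectively.

\begin{cor}
For every closed term $F : E \to \Bool$, we have $F\,M_0 =_\beta F\,M_1$.
However, the PER model has an element $d$ of type $E \to \Bool$ with $d\,M_0 = \true$ and $d\,M_1 = \false$.
\end{cor}
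\begin{proof}
We work in the PER model.
Related continuations $k,k'$ can be instantiated at $\sigma$ and applied to the pairs~\eqref{eq:args}, so $(M_0,M_1) \in \rel{E}$.
By Lemma~\ref{lem:basic}(3), $(F\,M_0, F\,M_1) \in \rel{\Bool}$.
Each of these terms normalizes to $\true$ or $\false$, and the two normal forms are related by saturation.
Instantiating them at equality on $\N$ and applying both to $0$ and $1$ shows that they coincide.

For the second claim, take $e$ from Theorem~\ref{thm:inhabited} and put
\[ d = \lambda m.\ m\,\bigl(\lambda b\,b'.\ e\,b\,b'\,(\const\,\true)\,(\const\,\false)\bigr). \]
Then $d \in |\sem{E \to \Bool}|$ by (I3), and its values at $M_0$ and $M_1$ are given by~\eqref{eq:e}.
\qed
\end{proof}

\section{Toward Other Combinatory Algebras}

PERs can be taken over any nontrivial partial combinatory algebra in place of $\N$, with $0$ and $1$ read as two distinct elements.
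The lemmas of \S\ref{sec:lifting} and \S\ref{sec:pairs}, Lemma~\ref{lem:related} and Theorem~\ref{thm:empty} use only combinatory completeness and pairing, so they hold unchanged.
Only the construction of $e$ depends on the algebra.
It relativizes to any oracle, and monotonicity can take the place of the recursion theorem.

Recall that Scott's graph model $\mathcal{P}\omega$ consists of the subsets of $\N$.
Its application is total and continuous, and every continuous function of finitely many arguments is represented by an element~\cite{scott}.

\begin{thm}
In the PER model over $\mathcal{P}\omega$, the type $\Theta$ has an element, and none of its elements is parametric.
\end{thm}
\begin{proof}
We only have to construct an element.
Read $0$ and $1$ as $\{0\}$ and $\{1\}$, and let $o$ be the least element of $\mathcal{P}\omega$.
Define the continuous function
\[ H(b) = \ans_0(b\,o) \cup \ans_1(b\,o). \]
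Let $b \in |B(X)|$.
If $X = \emptyset$, then $o$ is an admissible argument of $b$, so $H(b) \neq o$ by Lemma~\ref{lem:answers}.
Suppose that $X \neq \emptyset$ and $j \in \{0,1\}$.
Then $f = \const\,(\inj_j\,o)$ is an admissible argument at $R_j = \nabla$ and $R_{1-j} = \emptyset$.
By Lemma~\ref{lem:answers}, both answers of $b\,f$ are $\{j\}$.
Since $o \subseteq f$, we get $H(b) \subseteq \{j\}$.
This holds for both values of $j$, so $H(b) = o$.

Let $c_j(h)$ be $\inj_j\,o$ if $h \neq o$, and $o$ otherwise.
These functions are continuous, so some element $e$ satisfies $e\,b\,b' = c_0(H(b)) \cup c_1(H(b'))$.
For $b \in |B(X)|$ and $b' \in |B(\neg X)|$, this value is $\inj_0\,o$ if $X = \emptyset$, and $\inj_1\,o$ otherwise.
Hence $e \in |\sem{\Theta}|$.
\qed
\end{proof}

Both constructions evaluate programs in parallel.
We do not know whether a closed type can have a non-parametric element over a sequential algebra, such as that of closed $\lambda$-terms.

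\section{Related Work}

\paragraph{Parametricity in PER models.}
The relational interpretation that we use and the parametric PER model come from~\cite{bfss}.
Freyd~\cite{freyd} and Hyland, Robinson and Rosolini~\cite{hrr} proved that the encodings of the natural numbers and of algebraic data types have only the expected elements in the PER model.
Theorem~\ref{thm:main} shows that parametricity does not extend from these types to all closed types.

The closest negative result is due to Rummelhoff~\cite{rummelhoff}.
He keeps the type simple and constructs a special algebra, whereas we keep the standard algebra and construct the type.
Freyd, Robinson and Rosolini~\cite{frr1,frr2} study uniform families between realizable functors, which may involve arbitrary PERs, and compare dinaturality with invariance under isomorphisms.
Example~\ref{ex:cheap} belongs to that setting.
Our main example involves no type constants and is not removed by requiring such invariance.

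\paragraph{Realizability.}
The type~\eqref{eq:kp} is a form of the Kreisel--Putnam formula~\cite{kp}, and diagonal arguments against its realizability are classical (see~\cite{troelstra,plisko}).
The idea of making two calls in parallel, only one of which need be legitimate, is known from the realizable but unprovable propositional formulas of Rose~\cite{rose} and others~\cite{plisko}.
Such formulas give elements that are not definable, which is weaker than not being parametric.
What we add is the type of guarded pairs, which makes the arguments related while keeping the diagonal argument available.
Booij et al.~\cite{booij} connect violations of parametricity with forms of excluded middle in dependent type theory.
Our type $\Theta$ is a conditional form of weak excluded middle.

\paragraph{Liftings.}
Logical relations were described as liftings by Ma and Reynolds~\cite{ma} and by Hermida~\cite{hermida}.
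Kura~\cite{kura} constructs liftings of models of dependent types along posetal fibrations, and uses them to prove that well-typed terms have liftings.
We use logical relations, which agree with the non-dependent case, together with the usual clause for type quantifiers, to find an element of the underlying model that has none.

\section{Conclusion and Future Work}

We gave a closed type of System~F that is inhabited in the PER model and has an empty relational lifting.
Thus the uniformity built into intersections does not imply relational parametricity.
The difference shows up both in the inhabitation of closed types and in Boolean observations of an abstract data type.

Our type has nested quantifiers, and it remains to be seen whether all elements of prenex types are parametric.
The proof also depends on the empty PER, so it does not cover models built from pointed PERs.
Finally, we would like to know whether there is a combinatory algebra, perhaps a sequential one, over which every element of every closed type is parametric.

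\begin{thebibliography}{99}

\bibitem{bfss}
Bainbridge, E.S., Freyd, P.J., Scedrov, A., Scott, P.J.: Functorial polymorphism. Theoretical Computer Science \textbf{70}(1), 35--64 (1990)

\bibitem{booij}
Booij, A.B., Escard\'o, M.H., Lumsdaine, P.L., Shulman, M.: Parametricity, automorphisms of the universe, and excluded middle. In: TYPES 2016. LIPIcs, vol.~97 (2018)

\bibitem{freyd}
Freyd, P.J.: POLYNAT in PER. In: Categories in Computer Science and Logic. Contemporary Mathematics, vol.~92. AMS (1989)

\bibitem{frr1}
Freyd, P.J., Robinson, E.P., Rosolini, G.: Dinaturality for free. In: Applications of Categories in Computer Science. LMS Lecture Note Series, vol.~177. Cambridge University Press (1992)

\bibitem{frr2}
Freyd, P.J., Robinson, E.P., Rosolini, G.: Functorial parametricity. In: LICS 1992. IEEE (1992)

\bibitem{girard}
Girard, J.Y.: Interpr\'etation fonctionnelle et \'elimination des coupures de l'arithm\'etique d'ordre sup\'erieur. Th\`ese d'\'Etat, Universit\'e Paris VII (1972)

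\bibitem{hermida}
Hermida, C.: Fibrations, logical predicates and indeterminates. PhD thesis, University of Edinburgh (1993)

\bibitem{hyland}
Hyland, J.M.E.: A small complete category. Annals of Pure and Applied Logic \textbf{40}(2), 135--165 (1988)

\bibitem{hrr}
Hyland, J.M.E., Robinson, E.P., Rosolini, G.: Algebraic types in PER models. In: MFPS 1989. LNCS, vol.~442. Springer (1990)

\bibitem{kp}
Kreisel, G., Putnam, H.: Eine Unableitbarkeitsbeweismethode f\"ur den intuitionistischen Aussagenkalk\"ul. Archiv f\"ur mathematische Logik und Grundlagenforschung \textbf{3}, 74--78 (1957)

\bibitem{kura}
Kura, S.: General semantic construction of dependent refinement type systems, categorically. arXiv preprint (October 2020)

\bibitem{longo}
Longo, G., Moggi, E.: Constructive natural deduction and its `$\omega$-set' interpretation. Mathematical Structures in Computer Science \textbf{1}(2), 215--254 (1991)

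\bibitem{ma}
Ma, Q., Reynolds, J.C.: Types, abstraction, and parametric polymorphism, part 2. In: MFPS 1991. LNCS, vol.~598. Springer (1992)

\bibitem{plisko}
Plisko, V.: A survey of propositional realizability logic. Bulletin of Symbolic Logic \textbf{15}(1), 1--42 (2009)

\bibitem{reynolds}
Reynolds, J.C.: Types, abstraction and parametric polymorphism. In: Information Processing 83, pp. 513--523. North-Holland (1983)

\bibitem{rogers}
Rogers, H.: Theory of Recursive Functions and Effective Computability. McGraw-Hill (1967)

\bibitem{rose}
Rose, G.F.: Propositional calculus and realizability. Transactions of the American Mathematical Society \textbf{75}, 1--19 (1953)

\bibitem{rummelhoff}
Rummelhoff, I.: Polynat in PER models. Theoretical Computer Science \textbf{316}, 215--224 (2004)

\bibitem{scott}
Scott, D.: Data types as lattices. SIAM Journal on Computing \textbf{5}(3), 522--587 (1976)

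\bibitem{troelstra}
Troelstra, A.S. (ed.): Metamathematical Investigation of Intuitionistic Arithmetic and Analysis. Lecture Notes in Mathematics, vol.~344. Springer (1973)

\bibitem{wadler}
Wadler, P.: Theorems for free! In: FPCA 1989, pp. 347--359. ACM (1989)

\end{thebibliography}
\end{document}
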